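# Parameterized Approximation of Domination in Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of graphs is *hereditary* if it is closed under taking induced subgraphs. Karthik, Laekhanukit, and Manurangsi [*Journal of the ACM*, 66(5), 2019] showed that, unless FPT = W[1], no FPT algorithm approximates Dominating Set in general graphs within any computable function of the solution size. We determine exactly which hereditary classes inherit this hardness.

- If a hereditary class misses some bipartite graph and some split graph, then Dominating Set, Connected Dominating Set, and Total Dominating Set have polynomial-time algorithms in this class that return solutions of size $\mathrm{OPT}^{O(1)}$. In every other hereditary class, none of them has an FPT approximation unless FPT = W[1].
- The same condition characterizes, unconditionally, the hereditary classes in which the domination number $\gamma$ is bounded by a function of the fractional domination number $\gamma^*$.
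- Both results follow from a new $\varepsilon$-net-type theorem: if the neighborhoods of every *independent* set of vertices have VC-dimension at most $d$, then $\gamma=O_d((\gamma^*)^d)$. The exponent is optimal up to an additive $O(\log d)$.

**Keywords:** domination problems; hereditary classes; parameterized approximation; fractional domination; VC-dimension; fixed points.

## 1 Introduction

Let $G=(V,E)$ be a finite graph, and let $N[v]$ be the closed neighborhood of a vertex $v$. A set $Z\subseteq V$ *dominates* $U\subseteq V$ if $Z$ meets $N[u]$ for every $u\in U$. A *dominating set* is one that dominates $V$, and $\gamma(G)$ is the minimum size of such a set. A dominating set is *connected* (resp. *total*) if it induces a connected graph (resp. a graph with no isolated vertex). The *fractional domination number* $\gamma^*(G)\le\gamma(G)$ is the least total weight of a nonnegative vertex weighting that gives each $N[v]$ weight at least 1. A graph is *split* if its vertices can be partitioned into a clique and an independent set.

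Bousquet, Gonçalves, Mertzios, Paul, Sau, and Thomassé [5] proved that Dominating Set and its connected and total variants are W[1]-hard in circle graphs. They asked whether these problems are even W[2]-hard there, as they are in general graphs. Behind this lies a broader question: *in which graph classes is domination as hard as in general?* We answer it for all hereditary classes, with hardness measured by parameterized approximation.

An *FPT approximation* for one of these problems in a class $\mathcal C$ receives $G\in\mathcal C$ and an integer $k$ such that a solution of size at most $k$ exists. It returns a solution of size at most $g(k)$ in time $f(k)\cdot|V|^{O(1)}$, where $f$ and $g$ are computable.

***Previous work.*** In general graphs, Dominating Set has no FPT approximation unless FPT = W[1] [18]; see [15] for a recent quantitative strengthening. In circle graphs it is NP-complete [19], but has a polynomial-time $(2+\varepsilon)$-approximation [11]. It is FPT in monadically dependent classes [13] and in claw-free graphs [10], but W[2]-hard in $K_{1,4}$-free graphs [10].

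The standard general tool for approximation is VC-dimension. A set family *shatters* $X$ if each subset of $X$ is the intersection of $X$ with a member of the family. Its *VC-dimension* is the largest size of a shattered set. If the closed neighborhoods have VC-dimension $d$, then the $\varepsilon$-net theorem [17] gives, in polynomial time, a dominating set of size $O(d\gamma^*\log(2\gamma^*))$ [7, 14].

A hereditary class has bounded VC-dimension exactly when it misses a bipartite graph, a split graph, and a cobipartite graph. This fact underlies the dichotomy for identifying codes of Bousquet, Lagoutte, Li, Parreau, and Thomassé [6], which is the closest precedent for our classification.

These results do not settle the hereditary classes that contain all cobipartite graphs. Such classes contain arbitrary set systems, encoded between two cliques. A single pair of cliques is easy to dominate, but a graph may contain many such pairs, overlapping and adjacent in complicated ways.

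***Our contribution.*** Call a hereditary class *wild* if it contains all bipartite graphs or all split graphs, and *mild* otherwise.

**Theorem 1.** *For a hereditary class $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ is mild.*
2. *There are $c,d$ such that $\gamma(G)\le c\,\gamma^*(G)^d$ for all $G\in\mathcal C$.*
3. *For each $\delta>0$, the graphs $G\in\mathcal C$ of minimum degree at least $\delta|V(G)|$ have bounded domination number.*

*If these conditions hold, then Dominating Set, Connected Dominating Set, and Total Dominating Set have polynomial-time algorithms in $\mathcal C$ returning solutions of size $O(\mathrm{OPT}^d)$. If they fail, then none of these problems has an FPT approximation in $\mathcal C$, unless FPT = W[1].*

Thus, if FPT $\ne$ W[1], an FPT approximation with an arbitrary guarantee implies a polynomial-time algorithm with a polynomial guarantee. Also, any bound $\gamma\le f(\gamma^*)$ with $f$ nondecreasing implies condition 3, and hence a polynomial bound.

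The theorem rests on the following parameter. The *independent VC-dimension* $\operatorname{ivc}(G)$ is the maximum, over all independent sets $Y$, of the VC-dimension of $\{N[y]:y\in Y\}$.

- In Section 2 we show that the mild classes are those of bounded independent VC-dimension. We also prove the hardness part of Theorem 1, which follows from [18] by standard reductions, and a lower bound on the exponent.
- In Section 3 we prove the main new result: $\operatorname{ivc}(G)\le d$ implies $\gamma(G)=O_d(\gamma^*(G)^d)$. The usual double-sampling proof of the $\varepsilon$-net theorem does not apply, and we use a random process built with Brouwer's fixed-point theorem instead.

Three ideas have antecedents elsewhere. Łuczak and Thomassé [20] combined VC-dimension with a graph on the hyperedges in order to bound chromatic numbers. Our process is conditionally identically distributed, in the sense of Berti, Pratelli, and Rigo [2]. The comparison of a challenger with a committee drawn from an equilibrium distribution is inspired by stable lotteries in social choice [8, 9].

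***Further research.*** Our lower bound on the exponent concerns the fractional relaxation only. Is there a mild class in which no FPT algorithm achieves ratio $k^{o(1)}$? The degree of our running time depends on the class and is very large, and it would be interesting to make it an absolute constant. We do not treat the independent and acyclic variants studied in [5]. Nor do we improve the known ratio for circle graphs, which form one particular mild class.

## 2 Hardness results

This section locates the boundary in Theorem 1 and proves the negative results. Section 2.1 deals with wild classes, and Section 2.2 with the exponent in mild classes. We first translate mildness into a numerical condition.

**Lemma 1.** *A hereditary class is mild if and only if it has bounded independent VC-dimension.*

**Proof.** Consider the incidence graph between a set $A$ and its power set. It is bipartite, and it becomes split when $A$ is made a clique. In both graphs an independent set shatters $A$. Hence wild classes have unbounded independent VC-dimension.

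Conversely, suppose that an independent set $Y$ shatters $X$, where $|X|\ge2$. Then $X\cap Y=\emptyset$, because a vertex of $Y$ lies in only one of the sets $N[y]$, $y\in Y$. If $X$ is large enough, Ramsey's theorem gives a clique or independent set $X'\subseteq X$ of any prescribed size $t$.

Let $H$ be a graph on at most $t$ vertices with $V(H)$ partitioned into $A$ and $B$, where $B$ is independent and $A$ is of the same kind as $X'$. Identify $A$ with a subset of $X'$, and choose distinct vertices $x_b\in X'\setminus A$ for $b\in B$. Map each $b$ to a vertex of $Y$ whose neighborhood in $X'$ is $N_H(b)\cup\{x_b\}$. This embeds $H$ as an induced subgraph.

In a class of unbounded independent VC-dimension, one of the two Ramsey outcomes occurs for infinitely many $t$. The class is therefore wild. $\square$

### 2.1 Hardness in wild classes

**Theorem 2.** *Let $\mathcal C$ be wild. Then $\mathcal C$ contains graphs $G$ with minimum degree at least $|V(G)|/6$ and arbitrarily large domination number. Unless FPT = W[1], none of the three domination problems has an FPT approximation in $\mathcal C$.*

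**Proof.** Let $\mathcal F$ be a family of nonempty subsets of $A$. Take its incidence graph, possibly with extra edges inside $A$ or extra vertices having no neighbor in $\mathcal F$. A dominating set of this graph yields a set, no larger, that meets every member of $\mathcal F$: replace each chosen member of $\mathcal F$ by one of its elements, and discard the extra vertices.

For the first statement, let $\mathcal F$ consist of the affine hyperplanes of $A=\mathbb F_2^t$. Any $t$ points lie in a hyperplane and miss the complementary one. Hence $\gamma>t$, whether $A$ is independent or a clique. Both graphs have fewer than $3\cdot2^t$ vertices and minimum degree at least $2^{t-1}$.

For the second statement we use the standard reductions, as in [3]. Given any graph $G_0$, let $A=V(G_0)$ and let $\mathcal F$ be its family of closed neighborhoods. Make $A$ a clique to get a split graph, or add a vertex adjacent to all of $A$ to get a bipartite graph.

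If $\gamma(G_0)\le k$, both graphs have a dominating set of size at most $k+1$ that is connected and total. Conversely, any dominating set of either graph gives one of $G_0$ that is no larger. An FPT approximation in $\mathcal C$ would thus give one for Dominating Set in all graphs, which implies FPT = W[1] by [18]. $\square$

### 2.2 Lower bound on the exponent

In bounded VC-dimension, $\gamma$ is almost linear in $\gamma^*$. This fails badly in mild classes.

**Proposition 1.** *Let $t\ge2$ and $w=t^2+t+1$. For every large enough integer $q$ there is a graph $G$ with*
$$\operatorname{ivc}(G)\le t+1+\log_2w,\qquad \gamma^*(G)\le3q,\qquad \gamma(G)\ge q^t/3 .$$

**Proof.** Let $P$ be a set of $n=q^t$ points. Form $A_1,\dots,A_n\subseteq P$ by placing each point in each set independently with probability $1/q$.

The probability that some $t+1$ points lie together in $w$ of the sets is at most $n^{t+1+w}q^{-(t+1)w}=1/q$. By Chernoff's bound, with probability tending to 1, all set sizes and all point degrees are between $0.9n/q$ and $1.1n/q$. Fix an outcome with these bounds in which no $t+1$ points lie in $w$ common sets.

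Make $P$ a clique. For each $\ell$, add a clique $Q_\ell$ with one vertex for each $S\subseteq A_\ell$ with $|S|\ge|A_\ell|/2$, and join this vertex to the points of $S$. Giving weight $3q/n$ to every point shows that $\gamma^*(G)\le3q$.

Let $D$ be a dominating set. By the degree bounds, $D$ contains more than half of $A_\ell$ for at most $3|D\cap P|$ indices $\ell$. For any other index, the vertex of $Q_\ell$ representing $A_\ell\setminus D$ forces $D$ to meet $Q_\ell$. Hence $n\le3|D|$.

Finally, let an independent set $Y$ shatter $X$. Any $j$ vertices of $X$ lie together in $N[y]$ for at least $2^{|X|-j}$ vertices $y\in Y$. But $Y$ has at most one vertex in $P$ and at most one in each $Q_\ell$. So a vertex of $Q_\ell$ lies in at most two of these neighborhoods, and $t+1$ points of $P$ lie together in at most $w$ of them. The bound on $|X|$ follows. $\square$

## 3 Polynomial algorithms

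Section 3.1 shows that vertices adjacent to almost everything, with respect to some distribution, can be dominated by a bounded number of vertices. Section 3.2 reduces the general case to this one.

We write $M(u)=V\setminus N[u]$ for the set *missed* by $u$. Thus $Z$ fails to dominate $u$ exactly when $Z\subseteq M(u)$.

### 3.1 Dominating almost universal vertices

**Theorem 3.** *For every $d\ge1$ there are a rational $\varepsilon>0$ and an integer $s$ with the following property. Let $\operatorname{ivc}(G)\le d$, let $\mu$ be a probability distribution on $V$, and let $U\subseteq V$ satisfy $\mu(M(u))\le\varepsilon$ for all $u\in U$. Then some set of at most $s$ vertices dominates $U$.*

The idea is as follows. If the conclusion fails, we can grow an independent set $u_1,u_2,\dots$ in which each $M(u_j)$ meets all the Venn cells of the earlier missed sets. We want many cells to be split, since this contradicts the bound on $\operatorname{ivc}(G)$. The danger is that $M(u_j)$ contains those cells entirely.

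To prevent this, we hide each $u_j$ in a large committee of independent samples, and arrange that later vertices have, on average, the same distribution as the members of this committee. A later missed set then cannot usually contain the private parts of many members, because it would be much larger than a typical missed set.

**Proof.** We first fix the constants. Put
$$h=2^{d+1},\qquad \beta_\ell=\tfrac14\,34^{\ell-h}\quad(1\le\ell\le h),\qquad \pi=\prod_{\ell=1}^h\frac{\beta_\ell}{16}.$$
Choose $m$ such that
$$\pi\binom mh>(m+1)^{h-1}.\tag{1}$$
Let $\varepsilon_m=1/4$, and for $j=m,\dots,1$ let
$$s_j=\Big\lceil\frac{8}{\varepsilon_j\beta_1^2}\Big\rceil,\qquad \eta_j=\frac{\varepsilon_j}{16s_j^2},\qquad \varepsilon_{j-1}=\frac{\eta_j}4 .$$
In particular, $2\varepsilon_{j-1}\le\varepsilon_j\le1/4$. Finally, set
$$\varepsilon=\varepsilon_0,\qquad s=\sum_{j=1}^ms_j+\sum_{j=0}^m\prod_{r=1}^j(3s_r).$$

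Suppose that no set of at most $s$ vertices dominates $U$. For each $Z\subseteq V$ with $|Z|\le s$, fix a vertex $w(Z)\in U$ such that $Z\subseteq M(w(Z))$.

The *cells* of a set $Y$ are the classes of the partition of $V$ according to the value of $N[x]\cap Y$.

**Claim 1.** *An independent set $Y$ of size $m$ has at most $(m+1)^{h-1}$ cells.*

*Proof.* We use Assouad's duality argument [1]. The Sauer–Shelah lemma [21, 22] says that a family of more than $\sum_{i<h}\binom mi$ subsets of an $m$-set shatters an $h$-set. So if the claim fails, the sets $N[x]$ shatter $h=2^{d+1}$ vertices of $Y$. Index these vertices as $y_S$, for $S\subseteq\{1,\dots,d+1\}$. For each $i$, choose $x_i$ such that $y_S\in N[x_i]$ exactly when $i\in S$. The neighborhoods of $Y$ then shatter $\{x_1,\dots,x_{d+1}\}$, a contradiction. $\square$

We now set up the distributions that drive the process.

- A *history* of length $j$, where $0\le j\le m$, is a sequence $\sigma=(W_1,\dots,W_j)$ of *committees* $W_r\in U^{s_r}$.
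- An *address* of length $j$ is a sequence $a=((i_1,o_1),\dots,(i_j,o_j))$, with $1\le i_r\le s_r$ and $o_r\in\{\mathrm{in},\mathrm{out},\mathrm{rare}\}$.

To each history $\sigma$ we shall attach a probability distribution $\nu_\sigma$ on $U$. To each history $\sigma$ and address $a$ of the same length we shall attach a probability distribution $\lambda_{\sigma,a}$ on $V$. For length 0, this latter distribution is $\mu$.

Let $\sigma$ and $a$ have length $j-1<m$, and write $\nu=\nu_\sigma$ and $\lambda=\lambda_{\sigma,a}$. For $x\in V$ define
$$p(x)=\sum_{u\in U:\ x\in M(u)}\nu(u)\,\frac{\varepsilon_{j-1}}{\max\{\varepsilon_{j-1},\lambda(M(u))\}},\qquad \rho(x)=\lambda(x)\max\Big\{0,\,1-\frac{p(x)}{\eta_j}\Big\}.\tag{2}$$
Informally, $\rho$ keeps the part of $\lambda$ that is rarely missed, when vertices that miss a large part of $\lambda$ are discounted.

For $W\in U^{s_j}$, an index $i$, and an option $o$, define a measure $\kappa$ on $V$ by
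$$\kappa=\begin{cases}\lambda\text{ restricted to }M(W(i))&\text{if }o=\mathrm{in},\\ \lambda\text{ restricted to }V\setminus M(W(i))&\text{if }o=\mathrm{out},\\ \rho\text{ restricted to }M(W(i))&\text{if }o=\mathrm{rare}.\end{cases}$$
Its total mass $|\kappa|$ is at most 1. We write $\sigma W$ and $a(i,o)$ for the extended history and address.

**Claim 2.** *The distributions can be chosen so that the following properties hold.*

- **P1.** *Whenever $|\kappa|>0$, we have $\lambda_{\sigma W,\,a(i,o)}=\kappa/|\kappa|$.*
- **P2.** *If $\sigma$ has length $j-1<m$, then $\nu_\sigma=\sum_{W\in U^{s_j}}\big(\prod_{i}\nu_\sigma(W(i))\big)\,\nu_{\sigma W}$.*
- **P3.** *If $\nu_\sigma(u)>0$, then $M(u)$ contains every vertex occurring in $\sigma$.*
- **P4.** *For all $\sigma,a$ of equal length and all $B\subseteq V$, we have $\nu_\sigma\{u:M(u)\cap B\ne\emptyset\}\ge\lambda_{\sigma,a}(B)$.*

*Proof.* The possible choices of all the distributions form a finite product of simplices. We define a map from this product to itself by making the following replacements simultaneously.

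- Replace each $\lambda_{\sigma W,a(i,o)}$ by $\kappa+(1-|\kappa|)\,\lambda_{\sigma W,a(i,o)}$.
- If $\sigma$ has length less than $m$, replace $\nu_\sigma$ by the right-hand side of P2.
- If $\sigma$ has length $m$, replace $\nu_\sigma$ by the distribution of $w(Z)$. Here $Z$ consists of the vertices occurring in $\sigma$, together with one independent sample from $\lambda_{\sigma',a'}$ for every prefix $\sigma'$ of $\sigma$ and every address $a'$ of the same length as $\sigma'$. The empty history and $\sigma$ itself count as prefixes.

The definition of $s$ guarantees that $|Z|\le s$. The first replacement is continuous by (2), and the other two are polynomial. By Brouwer's theorem, the map has a fixed point. At this point P2 holds, and $|\kappa|\,\lambda_{\sigma W,a(i,o)}=\kappa$, which gives P1.

Now fix $\sigma$ and $a$. For every extension $\sigma''$ of $\sigma$ of length $m$, the set $M(w(Z))$ contains the vertices of $\sigma$ and a sample from $\lambda_{\sigma,a}$. So P3 and P4, stated for this $\sigma$ and $a$, hold with $\nu_{\sigma''}$ in place of $\nu_\sigma$. By P2, the distribution $\nu_\sigma$ is a convex combination of such distributions $\nu_{\sigma''}$, and both properties are preserved by convex combinations. $\square$

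Consider the following random process. At step $j=1,\dots,m$, draw the $s_j$ members of $W_j$ independently from $\nu_{j-1}$, where $\nu_j$ denotes $\nu_{(W_1,\dots,W_j)}$. Then draw an index $i_j\in\{1,\dots,s_j\}$ uniformly and independently, and put $u_j=W_j(i_j)$.

Let $\mathcal F_j$ denote the outcome of the first $j$ steps. By P3, the set $Y=\{u_1,\dots,u_m\}$ is independent and has size $m$. By P2,
$$\mathbb E[\nu_j\mid\mathcal F_{j-1}]=\nu_{j-1}.\tag{3}$$
It is essential that $\nu_j$ depends on the committee $W_j$ but not on the index $i_j$.

Each set $J\subseteq\{1,\dots,m\}$ of size $h$ determines options $o_1,\dots,o_m$ and distributions $\lambda_0=\mu,\lambda_1,\dots,\lambda_m$, as follows.

- If $j\in J$, then $o_j=\mathrm{rare}$.
- If $j\notin J$, then $o_j=\mathrm{in}$ when $\lambda_{j-1}(M(u_j))\ge1/2$, and $o_j=\mathrm{out}$ otherwise.

In both cases, $\lambda_j$ is the distribution attached to the history $(W_1,\dots,W_j)$ and the address $((i_1,o_1),\dots,(i_j,o_j))$.

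A step $j\in J$ is *valid* if $\lambda_{j-1}(M(u_j))\le\varepsilon_{j-1}$ and the measure $\kappa$ of this step is nonzero. The set $J$ is *valid* if all its steps are.

**Claim 3.** *The number of cells of $Y$ is at least the number of valid sets $J$.*

*Proof.* If $J$ is valid, then $|\kappa|>0$ at all $m$ steps. By P1, the supports of $\lambda_0,\dots,\lambda_m$ are nested, and the support of $\lambda_j$ lies entirely inside or entirely outside $M(u_j)$. So $\lambda_m$ is supported in a single cell.

Let $J\ne J'$ be valid. Let $j$ be the first index on which they differ, say $j\in J\setminus J'$. Both sets have the same $\lambda_{j-1}$, and $\lambda_{j-1}(M(u_j))\le\varepsilon_{j-1}<1/2$. Hence the cell of $J$ is inside $M(u_j)$, whereas the cell of $J'$ is outside. $\square$

It remains to show that a fixed $J$ is valid with probability at least $\pi$. For this $J$, define
$$H_j=\nu_j\{u:\lambda_j(M(u))>\varepsilon_j\}.$$
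The hypothesis of the theorem gives $H_0=0$.

**Claim 4.** *If $j\notin J$, then $\mathbb E[H_j\mid\mathcal F_{j-1}]\le H_{j-1}$.*

*Proof.* Here $|\kappa|\ge1/2$, so $\lambda_j\le2\lambda_{j-1}$ pointwise. Since $\varepsilon_j\ge2\varepsilon_{j-1}$, we get
$$H_j\le\nu_j\{u:\lambda_{j-1}(M(u))>\varepsilon_{j-1}\}.$$
The set on the right is determined by $\mathcal F_{j-1}$, so (3) applies. $\square$

**Claim 5.** *Let $j\in J$ and $\beta_1\le\beta\le1/4$. Condition on an outcome $\mathcal F_{j-1}$ with $H_{j-1}\le\beta$. Then, with probability at least $\beta/8$, step $j$ is valid and $H_j\le17\beta$.*

*Proof.* Write $\nu=\nu_{j-1}$ and $\lambda=\lambda_{j-1}$, and let $p$ and $\rho$ be given by (2). Put $b(u)=\rho(M(u))$. Call $u$ *light* if $\lambda(M(u))\le\varepsilon_{j-1}$. The vertices that are not light have $\nu$-measure $H_{j-1}\le\beta$.

Exchanging the order of summation in (2) gives
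$$\sum_x\lambda(x)p(x)\le\varepsilon_{j-1}=\eta_j/4.$$
By Markov's inequality, the set $B=\{x:\rho(x)>0\}$ satisfies $\lambda(B)\ge3/4$. By P4, we have $\nu\{u:b(u)>0\}\ge3/4$. So the light vertices with $b(u)>0$ have measure at least $1/2$.

We can therefore let $\theta>0$ be the largest number for which
$$T=\{u\in U:\ u\text{ is light and }b(u)\ge\theta\}$$
satisfies $\nu(T)\ge\beta$. By maximality, the light vertices with $b(u)>\theta$ have measure less than $\beta$. Hence
$$\nu\{u:b(u)>\theta\}\le2\beta.\tag{4}$$
The fraction in (2) equals 1 for light vertices, so
$$\nu\{u\in T:x\in M(u)\}\le p(x)<\eta_j\qquad\text{for all }x\in B.\tag{5}$$

Now draw $W_j=(v_1,\dots,v_{s_j})$, and let $I=\{i:v_i\in T\}$. For $i\in I$, define the *private part*
$$P_i=M(v_i)\setminus\bigcup_{i'\in I\setminus\{i\}}M(v_{i'}).$$
These sets are pairwise disjoint. We check that each of the following three events fails with probability at most $1/8$.

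(a) $|I|\ge\beta s_j/2$.

The variable $|I|$ is binomial with mean at least $\beta s_j\ge32$. By Chebyshev's inequality, the failure probability is at most $4/(\beta s_j)\le1/8$.

(b) $\rho(M(v_i)\setminus P_i)\le\varepsilon_jb(v_i)/2$ for all $i\in I$.

Condition on $v_i\in T$ and on its value. By (5), the left-hand side has expectation at most $s_j\eta_jb(v_i)$. So index $i$ fails with probability at most $2s_j\eta_j/\varepsilon_j=1/(8s_j)$, and we take a union bound over $i$.

(c) $\nu_j\{u:b(u)>\theta\}\le16\beta$.

This follows from (3), (4), and Markov's inequality.

With probability at least $5/8$ all three events hold. Fix such a committee; this also fixes $\nu_j$. If $i_j=i\in I$, then step $j$ is valid, and $\lambda_j$ equals the distribution $\lambda^{(i)}$ given by
$$\lambda^{(i)}(X)=\rho(X\cap M(v_i))/b(v_i).$$

Consider a vertex $u$ with $b(u)\le\theta$. If $i\in I$ and $\lambda^{(i)}(M(u))>\varepsilon_j$, then (b) gives
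$$\rho(M(u)\cap P_i)>\varepsilon_jb(v_i)/2\ge\varepsilon_j\theta/2.$$
The private parts are disjoint and $\rho(M(u))\le\theta$, so this happens for at most $2/\varepsilon_j$ indices $i$. Averaging over $u$ yields
$$\sum_{i\in I}\nu_j\{u:\ b(u)\le\theta\text{ and }\lambda^{(i)}(M(u))>\varepsilon_j\}\le\frac2{\varepsilon_j}.$$
At most $2/(\varepsilon_j\beta)\le\beta s_j/4$ terms of this sum exceed $\beta$. By (a), at least $\beta s_j/4$ indices of $I$ have a term of at most $\beta$. If $i_j$ is one of them, then (c) gives $H_j\le16\beta+\beta$.

Since $i_j$ is uniform and independent of the committee, the total probability is at least $\frac58\cdot\frac\beta4\ge\frac\beta8$. $\square$

**Claim 6.** *Each set $J$ is valid with probability at least $\pi$.*

*Proof.* Write $J=\{j_1<\dots<j_h\}$. Let $E_\ell$ be the event that steps $j_1,\dots,j_\ell$ are valid and $H_{j_\ell}\le17\beta_\ell$.

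Since $H_0=0$, Claim 4 gives $H_{j_1-1}=0$ with probability 1. So $\Pr[E_1]\ge\beta_1/8$ by Claim 5.

For $\ell\ge2$, condition on any outcome of the first $j_{\ell-1}$ steps that lies in $E_{\ell-1}$. By Claim 4, the expectation of $H_{j_\ell-1}$ is at most $17\beta_{\ell-1}=\beta_\ell/2$. So $H_{j_\ell-1}\le\beta_\ell$ with probability at least $1/2$. Claim 5 then gives $\Pr[E_\ell\mid E_{\ell-1}]\ge\beta_\ell/16$. Multiplying these bounds, we obtain $\Pr[E_h]\ge\pi$. $\square$

By Claims 3 and 6, the expected number of cells of $Y$ is at least $\pi\binom mh$. By (1), this contradicts Claim 1, and Theorem 3 follows. $\square$

Unlike the $\varepsilon$-net theorem, Theorem 3 depends on finiteness. To see this, take a clique on $[0,1]$ with Lebesgue measure. Add a vertex $u_F$ for each finite $F\subseteq[0,1]$, adjacent to $[0,1]\setminus F$, and join two new vertices unless their sets are nested. Every independent set consists of a chain and at most one point, and every closed neighborhood meets a chain in an interval. So the independent VC-dimension is finite. Each $M(u_F)$ has measure 0, yet no finite set dominates all the $u_F$. In our proof, finiteness enters through the fixed point in Claim 2.

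### 3.2 Polynomial approximation in mild classes

We use Haussler's packing theorem [16]. It states that if a family has VC-dimension at most $d$, and the symmetric difference of any two of its members has probability more than $\delta$ under some distribution, then the family has at most $e(d+1)(2e/\delta)^d$ members.

**Theorem 4.** *For every $d\ge1$ there are a constant $c_d$ and a polynomial-time algorithm that, given $G$ with $\operatorname{ivc}(G)\le d$, returns a dominating set of size at most $c_d\,\gamma^*(G)^d$.*

**Proof.** Take $\varepsilon$ and $s$ from Theorem 3. The algorithm has three steps.

1. Compute an optimal fractional dominating set by linear programming. Let $k=\gamma^*(G)$, and divide the weights by $k$. This gives a distribution $\mu$ with $\mu(N[v])\ge1/k$ for all $v$.
2. Greedily build a set $Y$ that is maximal with two properties: it is independent, and $\mu(N[y]\,\triangle\,N[y'])>\varepsilon/k$ for all distinct $y,y'\in Y$.
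3. For each $y\in Y$, let $U_y=\{u:\mu(N[u]\,\triangle\,N[y])\le\varepsilon/k\}$. By exhaustive search, find a set $Z_y$ of at most $s$ vertices that dominates $U_y$. Return $Y\cup\bigcup_{y\in Y}Z_y$.

To see that $Z_y$ exists, let $\mu_y$ be $\mu$ conditioned on $N[y]$. Every $u\in U_y$ satisfies
$$\mu_y(M(u))\le\frac{\varepsilon/k}{\mu(N[y])}\le\varepsilon,$$
so Theorem 3 applies to $\mu_y$ and $U_y$.

By the maximality of $Y$, each vertex not dominated by $Y$ belongs to some $U_y$. The output is therefore a dominating set. Since $Y$ is independent, its neighborhoods have VC-dimension at most $d$, and Haussler's theorem bounds the size of the output by
$$(s+1)|Y|\le(s+1)\,e(d+1)\,(2ek/\varepsilon)^d.$$
The running time is $|V|^{s+O(1)}$. $\square$

By Proposition 1, the exponent $d$ in Theorem 4 can be lowered by at most $O(\log d)$. We can now assemble the classification.

**Proof of Theorem 1.** Condition 1 implies condition 2 by Lemma 1 and Theorem 4. Condition 2 implies condition 3, because minimum degree at least $\delta|V|$ gives $\gamma^*\le1/\delta$ through uniform weights. Condition 3 implies condition 1 by Theorem 2, which also gives the hardness statement.

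In a mild class, Theorem 4 finds a dominating set $D$ of size $O(\gamma(G)^d)$. If $G$ has no isolated vertex, adding a neighbor of each vertex of $D$ gives a total dominating set of size at most $2|D|$.

If $G$ is connected and $G[D]$ is not, then two components of $G[D]$ are at distance at most 3 and can be joined by adding at most two vertices. Repeating this gives a connected dominating set of size at most $3|D|$, as in [12]. Both variants have optimum at least $\gamma(G)$, so both outputs have size $O(\mathrm{OPT}^d)$. $\square$

For classes given by forbidden induced subgraphs, the criterion can be read off the list.

**Corollary 1.** *Assume FPT $\ne$ W[1], and let $\mathcal H$ be any set of graphs. Each of the three domination problems has an FPT approximation in the graphs with no induced subgraph in $\mathcal H$ if and only if $\mathcal H$ contains a bipartite graph and a split graph, possibly the same one.*

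**Proof.** The class contains all bipartite (resp. split) graphs exactly when no member of $\mathcal H$ is bipartite (resp. split). Apply Theorem 1. $\square$
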